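\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dl}{\mathrm{d}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{Fr\'echet Regression in Hadamard Spaces\\ Saturates at Smoothness Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

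\begin{document}
\maketitle

\begin{abstract}
We determine the pointwise minimax rate of Fr\'echet regression in Hadamard spaces when smoothness is imposed on the conditional Fr\'echet objective.
In Hilbert spaces this is ordinary smoothness of the regression function, but in general it does not give the classical rate.
For $D$ predictors and H\"older order $\beta$, the squared error is of order $n^{-2b/(2b+D)}$, with $b=\min\{\beta,2\}$ at interior points and $b=\min\{\beta,1\}$ at corners of the predictor domain.
Local constant regression is therefore optimal for every $\beta$: no estimator can use a third derivative or remove the boundary bias.
If an arbitrarily small model error is allowed, then additive structure does not lift the curse of dimensionality, the linear model is not estimable at the parametric rate on the boundary, and extrapolation is impossible.
These effects disappear on Hadamard manifolds with curvature bounded below, in any dimension.
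The lower bounds rest on a two-dimensional $\mathsf{CAT}(0)$ cone that carries informative and uninformative measures with almost the same Fr\'echet objective.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A linear smoother can use more than two derivatives only if some of its weights are negative, because a nonnegative average overestimates a parabola at its minimum.
Negative weights are also what removes the boundary bias of kernel estimators and extends a fitted line beyond the data.
In a linear space they cause no difficulty.
Fr\'echet regression \cite{PM19} carries them over to a metric space $(\mc Q,d)$: it smooths the squared distances $d(Y_i,q)^2$ for each $q\in\mc Q$ and then minimizes over $q$.
This yields the Euclidean rates if the conditional densities are smooth and the metric entropy of $\mc Q$ is small \cite{PM19,Sch22}.

For nonnegative weights, the entropy condition is unnecessary in \emph{Hadamard spaces}, the complete geodesic spaces of nonpositive curvature.
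Sch\"otz \cite{Sch26} proves a risk bound for weighted Fr\'echet means that is an identity in Hilbert spaces.
He deduces the classical rate for local constant regression with smoothness $\beta\leq1$.
One may expect the rest of the Euclidean theory to follow, given a better estimator or a better proof.
We show that it does not, if smoothness is understood as in the Euclidean theory.
The restriction to nonnegative weights is then part of the estimation problem itself.

We observe independent pairs $(X_i,Y_i)$, $i=1,\dots,n$, where $Y_i$ has law $\mu_x$ given $X_i=x$ and lies in a unit ball of $\mc Q$.
The regression function $m(x)$ minimizes the conditional objective $F_x(q):=\int d(y,q)^2\,\dl\mu_x(y)$.
We call the model \emph{objective smooth} of class $\mc F$ if
\begin{equation}\label{eq:smooth}
 x\mapsto\frac{F_x(q)-F_x(p)}{2\,d(p,q)}\quad\text{belongs to }\mc F\text{ for all distinct }p,q\in\mc Q.
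\end{equation}
These are the real regression functions that Fr\'echet regression estimates.
In a Hilbert space they are, up to constants, the projections of $m$ onto unit vectors, so that \eqref{eq:smooth} is the usual assumption.
With $X_i$ uniform on $[0,1]^D$ unless stated otherwise, we prove the following.

\begin{enumerate}[label=(\alph*)]
\item For the H\"older class of order $\beta$, the minimax squared risk at an interior point is of order
\[
 n^{-\frac{2b}{2b+D}},\qquad b=\min\{\beta,2\}.
\]
At a corner of the cube the same formula holds with $b=\min\{\beta,1\}$, and we find the rate at all other boundary points as well (Theorem~\ref{thm:holder}).
A local constant estimator attains the rate in every separable Hadamard space.
The lower bound holds for all estimators in one fixed Hadamard space, which may be taken bounded.

\item The saturation is not caused by asking for uniformity over models, nor by asking about a single point.
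Every sequence of estimators fails to beat the rate on some fixed model (Corollary~\ref{cor:fixed}).
For every $\beta$, the integrated squared risk is at least of order $n^{-(4+D)/(4+2D)}$ (Theorem~\ref{thm:integrated}).

\item Suppose that the objective is affine or additive in $x$ up to an error $\eta>0$, which may be as small as desired and may depend on $n$.
In the affine case, which underlies global Fr\'echet regression, the risk on a face of codimension $s$ is of order $n^{-2/(2+s)}$ instead of $n^{-1}$.
Extrapolation is impossible already in a three-dimensional space.
In the additive case, the rate is the $D$-dimensional one from (a) (Theorem~\ref{thm:structured}).

\item On a Hadamard manifold with curvature bounded below, signed weights give their Euclidean risk up to a factor that does not depend on the dimension (Proposition~\ref{prp:manifold}).
The saturation thus separates one-sided from two-sided curvature bounds.
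\end{enumerate}

The lower bounds are the main contribution.
All of them follow from Theorem~\ref{thm:lower}: if $\mc F$ contains a function $f\geq0$ that vanishes at the target, then the observations at which $f$ exceeds the desired accuracy can be made useless.
Its geometric input is an identity between cosines of distances on a metric graph of girth $2\pi$ (Proposition~\ref{prp:cone}).

\textbf{Related work.}
Petersen and M\"uller \cite{PM19} obtain the rate $n^{-1/2}$ in distance for global Fr\'echet regression and $n^{-2/5}$ for the local linear version, under entropy and quadratic growth conditions.
Sch\"otz \cite{Sch22} treats local polynomials of every order under an entropy condition and H\"older smoothness of the conditional densities.
Recent work on local linear fits retains an entropy condition; see, e.g., \cite{IJ26}.
Tucker and Wu \cite{TW25} impose smoothness directly on the objective, and additive structure of the objective appears in \cite{CSMP26}.
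Density, transport, and objective smoothness are compared for $\beta\leq1$ in \cite[Remark~3.5]{Sch26}.
Our lower bounds concern the last of these notions and say nothing about the other two.

Entropy-free bounds for Fr\'echet means with nonnegative weights are given in \cite{BS26,Sch26,BBS26}, and our upper bound in Hadamard spaces is a short consequence of them.
The upper bound on manifolds is the standard analysis of Riemannian stochastic gradient descent \cite{Bon13,ZS16}, applied with signed step sizes.
The benchmark rates for real responses are due to Stone \cite{Sto80,Sto85}.
For real responses, linear estimators are nearly minimax for linear functionals over convex classes \cite{Don94}.
In the classes studied here, nonnegative linear weights take over that role.

Three ideas in the lower bound are borrowed.
Indexing observations by subsets of a large set is how uniform convergence is shown to fail in stochastic convex optimization \cite{SSSS10,Fel16}.
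Cones over graphs of large girth are a standard source of Hadamard spaces that are far from Hilbert spaces \cite{Kon12}.
The passage to a product of many copies follows Assouad's method \cite[Section~2.7]{Tsy09}.
We have not found Proposition~\ref{prp:cone}, or the saturation that it implies, in the literature.

\textbf{Outline.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:upper} gives the two upper bounds.
Section~\ref{sec:lower} states the general lower bound, from which Section~\ref{sec:rates} derives the minimax rates.
The cone is constructed in Appendix~\ref{app:cone}, and Appendix~\ref{app:proofs} has the statistical proofs.

\section{General Preliminaries}\label{sec:prelim}

\textbf{Notation.}
The letters $c$ and $C$ stand for positive constants that may change between occurrences and never depend on $n$.
We write $a_n\asymp b_n$ if $cb_n\leq a_n\leq Cb_n$ for all $n$.
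The main symbols are listed below.
\begin{center}
\begin{tabular}{ll}
\toprule
$F_\mu$, $m(\mu)$ & Fr\'echet objective and mean; Section~\ref{ssec:mean}\\
$\mc M(\mc Q,\mc F)$, $\mc R_n(x;\mc Q,\mc F)$ & model class and minimax risk; Section~\ref{ssec:smooth}\\
$\Sigma(\beta,L)$ & H\"older class; Section~\ref{ssec:smooth}\\
$\ip yq$, $\xi[q]$ & cone product and its integral; Section~\ref{ssec:geometry}\\
$\mc S$, $\mc Q_K$ & the cone and its products; Section~\ref{ssec:lower:prelim}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Geometry}\label{ssec:geometry}

Throughout, $(\mc Q,d)$ is a separable Hadamard space with a base point $o$; see \cite{BH99,Stu03} for background.
Closed balls and $\ell^2$-products of Hadamard spaces are again Hadamard spaces.
We use Reshetnyak's quadruple inequality \cite[Proposition~2.4]{Stu03},
\begin{equation}\tag{QI}\label{eq:qi}
 \bigl|d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\bigr|\leq2\,d(y,z)\,d(p,q).
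\end{equation}

Let $G$ be a connected metric graph with finitely many edge lengths and path metric $d_G$, and put $\angle(w,w'):=\min\{\pi,d_G(w,w')\}$.
The \emph{Euclidean cone} over $G$ consists of the points $sw$ with $s\geq0$ and $w\in G$, where all points $0w$ are identified with the apex $o$.
Its metric is defined by
\[
 |sw|:=s,\qquad\ip{sw}{s'w'}:=ss'\cos\angle(w,w'),\qquad d(p,q)^2:=|p|^2+|q|^2-2\ip pq.
\]
If every cycle of $G$ has length at least $2\pi$, the cone is a Hadamard space \cite[Proposition~I.5.9, Theorem~II.3.14, and Chapter~II.5]{BH99}.
We identify $G$ with the set of unit vectors.
For a finitely supported signed measure $\xi$ on $G$, let
\[
 \xi[q]:=\int\ip yq\,\dl\xi(y).
\]
If $\xi$ is a probability measure, then $q\mapsto\xi[q]$ is $1$-Lipschitz, by \eqref{eq:qi} with $z=o$.

\subsection{Fr\'echet Mean}\label{ssec:mean}

For a probability measure $\mu$ with bounded support, the objective $F_\mu(q):=\int d(y,q)^2\,\dl\mu(y)$ is geodesically convex and has a unique minimizer $m(\mu)$.
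This point lies in every closed ball that supports $\mu$ and satisfies the variance inequality $d(m(\mu),q)^2\leq F_\mu(q)-F_\mu(m(\mu))$ for all $q$ \cite{Stu03}.
Adding the variance inequalities of two measures $\mu,\mu'$ with means $p,q$ gives
\begin{equation}\label{eq:compare}
 2\,d(p,q)^2\leq(F_\mu-F_{\mu'})(q)-(F_\mu-F_{\mu'})(p).
\end{equation}
In particular, $d(p,q)\leq\delta$ if $F_\mu-F_{\mu'}$ is $2\delta$-Lipschitz.
For the Fr\'echet mean $\hat m_k$ of $k$ independent draws from $\mu$, the equal-weight case of \cite[Theorem~3.1]{Sch26} states that
\begin{equation}\label{eq:iid}
 \E\bigl[d(\hat m_k,m(\mu))^2\bigr]\leq\frac1{2k}\iint d(y,y')^2\,\dl\mu(y)\,\dl\mu(y').
\end{equation}

\subsection{Objective Smoothness}\label{ssec:smooth}

Let $X_1,\dots,X_n$ be independent predictors with known laws on a measurable space $\mc X$; they may be deterministic.
A \emph{model} is a Markov kernel $(\mu_x)_{x\in\mc X}$ into the closed unit ball about $o$.
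Given the predictors, the responses $Y_i\sim\mu_{X_i}$ are independent.
Write $F_x:=F_{\mu_x}$ and $m(x):=m(\mu_x)$.

\begin{definition}[Model class and minimax risk]
A \emph{smoothness class} is a nonempty convex set $\mc F$ of bounded measurable functions on $\mc X$ with $-\mc F=\mc F$ and $\mc F+\R=\mc F$.
Let $\mc M(\mc Q,\mc F)$ be the set of models that satisfy \eqref{eq:smooth}, and put
\[
 \mc R_n(x;\mc Q,\mc F):=\inf_{\hat m}\sup_{\mc M(\mc Q,\mc F)}\E\bigl[d(\hat m,m(x))^2\bigr],
\]
where the infimum is over all, possibly randomized, estimators.
\end{definition}

For $\mc X=[0,1]^D$ and $\beta,L>0$, let $\ell$ be the largest integer below $\beta$.
The \emph{H\"older class} $\Sigma(\beta,L)$ consists of the $\ell$ times continuously differentiable functions whose partial derivatives of orders $1,\dots,\ell$ are bounded by $L$, and whose partial derivatives of order $\ell$ are $(\beta-\ell)$-H\"older with constant $L$.

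\begin{remark}[Reading the smoothness condition]
In a Hilbert space, the function in \eqref{eq:smooth} equals a constant minus $\ip{m(x)}{u}$, where $u=(q-p)/\Vert q-p\Vert$.
The condition then restricts the regression function and leaves the noise free.
In general, the function in \eqref{eq:smooth} is the $\mu_x$-integral of a $1$-Lipschitz function, by \eqref{eq:qi}.
For $\beta\leq1$, the transport condition $W_1(\mu_x,\mu_z)\leq L|x-z|^\beta$ of \cite[Corollary~3.4]{Sch26} therefore implies \eqref{eq:smooth} with $\mc F=\Sigma(\beta,L)$.
\end{remark}

\section{Upper Bounds}\label{sec:upper}

In this section the predictors are identically distributed copies of $X$, and $\mc F$ is any smoothness class.
The proofs are in Appendix~\ref{app:upper}.

\subsection{Nonnegative Weights in Hadamard Spaces}

\begin{proposition}[Local constant regression]\label{prp:local}
Let $B\subseteq\mc X$ be measurable with $\Pr(X\in B)>0$.
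Let $\hat m$ be the Fr\'echet mean of the responses with $X_i\in B$, or $o$ if there are none.
For every model in $\mc M(\mc Q,\mc F)$ and every $x\in\mc X$,
\[
 \E\bigl[d(\hat m,m(x))^2\bigr]^{1/2}\leq\sup_{g\in\mc F}\bigl|\E[g(X)\mid X\in B]-g(x)\bigr|+\frac2{\sqrt{n\Pr(X\in B)}}.
\]
\end{proposition}

\subsection{Signed Weights under a Lower Curvature Bound}

\begin{proposition}[Hadamard manifolds]\label{prp:manifold}
Let $\mc Q$ be a Hadamard manifold with sectional curvature at least $-\kappa$, where $\kappa>0$.
Let $w\colon\mc X\to\R$ satisfy $\E[w(X)]=1$ and $\E[w(X)^2]<\infty$.
There is an estimator such that, for every model in $\mc M(\mc Q,\mc F)$ and every $x\in\mc X$,
\[
 \E\bigl[d(\hat m,m(x))^2\bigr]\leq\sup_{g\in\mc F}\bigl|\E[w(X)g(X)]-g(x)\bigr|^2+\frac{16\,C_\kappa\,\E[w(X)^2]}n,
 \qquad C_\kappa:=\frac{2\sqrt\kappa}{\tanh(2\sqrt\kappa)}.
\]
\end{proposition}

Take $X$ uniform on $[0,1]^D$, and let $w$ be a kernel on a cube of side $h$ that reproduces polynomials of degree less than $\beta$ at $x$.
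For $\mc F=\Sigma(\beta,L)$, the bound is then $C(h^{2\beta}+1/(nh^D))$.
This gives the classical rate $n^{-2\beta/(2\beta+D)}$ for every $\beta$ and every $x$, including boundary points, whatever the dimension of $\mc Q$.

\section{The Lower Bound}\label{sec:lower}

\subsection{Preliminaries}\label{ssec:lower:prelim}

The following proposition, proved in Appendix~\ref{app:cone}, contains all the geometry that we need.

\begin{proposition}[Two measures with almost the same objective]\label{prp:cone}
There is a countable metric graph whose Euclidean cone $\mc S$ is a separable Hadamard space and contains unit vectors $v_1,v_2,\dots$ at mutual distance $2$ with the following property.
For every integer $M\geq2$, there are probability measures $\rho,\zeta_0,\dots,\zeta_M$ and signed measures $\Psi_1,\dots,\Psi_M$, all finitely supported on unit vectors, such that for $1\leq j\leq M$:
\begin{enumerate}[label=(\roman*)]
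\item $\Psi_j$ has total mass zero, and $|\Psi_j|\leq33\rho$;
\item $q\mapsto(\zeta_0+\Psi_j-\zeta_j)[q]$ is $(33/M)$-Lipschitz on $\mc S$;
\item for every $a>0$, the function $q\mapsto|q|^2-2a\,\zeta_j[q]$ is minimized at $a\gamma v_j$, where $\gamma:=\cos(5\pi/12)>1/4$.
\end{enumerate}
\end{proposition}

By (ii), the positive measures $\zeta_j+33\rho$ and $\zeta_0+\Psi_j+33\rho$ have almost the same objective on the whole space.
The first has a component $\zeta_j$ that points towards $v_j$ and reveals $j$.
The second is dominated by $\zeta_0+66\rho$ for every $j$, so a draw from it carries at most one bit of information about $j$, however large $M$ is.

For $K\in\N\cup\{\infty\}$, let $\mc Q_K$ be the $\ell^2$-product of $\R$ and $K$ copies of $\mc S$.
Its base point $o$ consists of the origin and the apexes, and we write $|q|:=d(o,q)$.
The space $\mc Q_1$ is three-dimensional.

\subsection{Hiding the Observations Away from a Zero}

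Suppose that $f\in\mc F$ is nonnegative and vanishes at the target.
We let $\mu_x$ contain a small multiple of $\zeta_j$ and a multiple of $\rho$ proportional to $f(x)$.
Where $f$ is large, there is enough of $\rho$ to exchange $\zeta_j$ for $\zeta_0+\Psi_j$.
The exchange leaves almost no trace in the objective, so it can be made abruptly without violating smoothness.
In the theorem, $t$ is the level of $f$ at which this happens, and $\chi$ is the fraction of $\zeta_j$ that is not exchanged.
We allow $J$ functions $f_k$ in order to treat many targets at once; a single target needs only $J=\Gamma=1$.

\begin{theorem}[General lower bound]\label{thm:lower}
Let $\mc F$ be a smoothness class, $J,N\in\N$, $t\in(0,1]$, and $\Gamma\geq1$.
Let $f_k,\chi_k\colon\mc X\to[0,1]$, $k=1,\dots,J$, be measurable functions such that, for all $k$:
\begin{enumerate}[label=(\roman*)]
\item $f_k\in\mc F$, and $\epsilon\chi_k\in\mc F$ for some $\epsilon>0$;
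\item $1-\chi_k\leq f_k/t$ and $\chi_1+\dots+\chi_J\leq\Gamma$;
\item $N\leq J/t^2$ and $\sum_{i=1}^n\E[\chi_k(X_i)]\leq\sqrt{JN}/t$.
\end{enumerate}
Then, for every $K\geq JN$, there is a finite subset of $\mc M(\mc Q_K,\mc F)$, with all responses on the unit sphere, that has the following property.
If the model is drawn uniformly from this subset, then for every estimator $\hat m$ and every $x$ with $\min_kf_k(x)\leq t/(1000\,\Gamma)$,
\begin{equation}\label{eq:lower}
 \Pr\Bigl(d(\hat m,m(x))^2\geq10^{-7}\,\frac{t^2}{\Gamma^2J}\Bigr)\geq\frac13.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}.
The bound does not depend on $\epsilon$, so $\chi_k$ may vary arbitrarily fast.
For $J=1$, the choice $N=\lfloor t^{-2}\rfloor$ shows that (iii) can be met whenever
\begin{equation}\label{eq:count}
 \sum_{i=1}^n\E[\chi(X_i)]\leq\frac1{2t^2}.
\end{equation}

\begin{remark}[Bounded spaces and unnormalized objectives]
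The theorem remains true with $\mc Q_K$ replaced by its closed unit ball.
Moreover, $F_x(o)=1$ for all $x$, so $x\mapsto F_x(q)$ itself belongs to $2\mc F$ for every $q$ in that ball.
The lower bounds therefore also apply when smoothness is required of the unnormalized objective, as in \cite{TW25} and \cite[Remark~3.5]{Sch26}.
\end{remark}

\section{Minimax Rates}\label{sec:rates}

Let $\mc X=[0,1]^D$.
Unless stated otherwise, the predictors are uniformly distributed.
The results of this section are proved in Appendix~\ref{app:rates}.

\subsection{H\"older Classes}

For $x\in[0,1]^D$ and $\beta>0$, define
\begin{equation}\label{eq:nu}
 b_k:=\begin{cases}\min\{\beta,2\}&\text{if }0<x_k<1,\\\min\{\beta,1\}&\text{if }x_k\in\{0,1\},\end{cases}
 \qquad\nu:=\sum_{k=1}^D\frac1{b_k}.
\end{equation}

\begin{theorem}[Saturation of the minimax rate]\label{thm:holder}
Let $\beta,L>0$ and $x\in[0,1]^D$.
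There are constants $c,C>0$, depending only on $\beta,L,D,x$, such that for all $n\in\N$,
\[
 c\,n^{-\frac2{2+\nu}}\leq\mc R_n\bigl(x;\mc Q_\infty,\Sigma(\beta,L)\bigr)\leq\sup_{\mc Q}\mc R_n\bigl(x;\mc Q,\Sigma(\beta,L)\bigr)\leq C\,n^{-\frac2{2+\nu}}.
\]
The supremum is over all separable Hadamard spaces, and the upper bound is attained by a local constant estimator.
\end{theorem}

For one predictor and any $\beta\geq2$, the rate is $n^{-4/5}$ in the interior and $n^{-2/3}$ at the endpoints.
By Proposition~\ref{prp:manifold}, the same class allows the rate $n^{-2\beta/(2\beta+1)}$ at every point if the responses lie in a Hadamard manifold with curvature bounded below.

The least favorable models in Theorem~\ref{thm:holder} change with $n$.
The next statement excludes faster rates also for asymptotic theorems about a fixed model.

\begin{corollary}[A fixed model]\label{cor:fixed}
In the setting of Theorem~\ref{thm:holder}, let $\epsilon_n\to0$.
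For every sequence of estimators $\hat m_n$, there is a model in $\mc M(\mc Q_\infty,\Sigma(\beta,L))$ for which
\[
 \limsup_{n\to\infty}\Pr\Bigl(d(\hat m_n,m(x))^2\geq\epsilon_n\,n^{-\frac2{2+\nu}}\Bigr)\geq\frac13.
\]
\end{corollary}

\begin{theorem}[Integrated risk]\label{thm:integrated}
For all $\beta,L>0$, there is $c>0$ such that for all $n\in\N$,
\[
 \inf_{\hat m}\sup_{\mc M(\mc Q_\infty,\Sigma(\beta,L))}\E\int_{[0,1]^D}d(\hat m(x),m(x))^2\,\dl x\geq c\,n^{-\frac{4+D}{4+2D}}.
\]
\end{theorem}

This is the classical rate for smoothness $2+D/2$, so the integrated risk saturates at that order at the latest.
We do not know the exact integrated rate for $\beta>2$.

\subsection{Global and Additive Fr\'echet Regression}

For $\eta>0$, let $\mc L_\eta$ be the class of measurable functions within uniform distance $\eta$ of an affine function whose gradient has norm at most $1$.
Let $\mc A_\eta$ be the class of measurable functions within uniform distance $\eta$ of a sum $\sum_{k=1}^Dg_k(x_k)$ of univariate functions $g_k\in\Sigma(\beta,L)$.
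Global Fr\'echet regression \cite{PM19} replaces $F_x(q)$ by its best affine approximation in $x$, so $\mc L_\eta$ expresses that this method is correctly specified up to $\eta$.

\begin{theorem}[Affine and additive objectives]\label{thm:structured}
Let $x\in[0,1]^D$ and $0<\eta\leq1/n$.
The following hold with constants that do not depend on $n$ or $\eta$.
\begin{enumerate}[label=(\roman*)]
\item If exactly $s\in\{0,\dots,D\}$ coordinates of $x$ lie in $\{0,1\}$, then $\mc R_n(x;\mc Q_\infty,\mc L_\eta)\asymp n^{-2/(2+s)}$.
\item With $\nu$ from \eqref{eq:nu}, $\mc R_n(x;\mc Q_\infty,\mc A_\eta)\asymp n^{-2/(2+\nu)}$.
\item If $x_1=0$ and the predictors have arbitrary laws on $[\frac12,1]\times[0,1]^{D-1}$, then $\mc R_n(x;\mc Q_1,\mc L_\eta)\geq c$.
\end{enumerate}
The upper bounds in (i) and (ii) hold in every separable Hadamard space.
\end{theorem}

For real responses, and on the manifolds of Proposition~\ref{prp:manifold}, the familiar weights do much better.
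Least squares weights give $n^{-1}$ in (i), and in (iii) for a nondegenerate design.
Sums of marginal kernels give $n^{-2\beta/(2\beta+1)}$ in (ii).

\begin{remark}[Scope]
The tolerance $\eta$ may be $e^{-n}$ or smaller, but our proof needs it to be positive, and the case $\eta=0$ remains open.
The H\"older results involve no such tolerance.
The spaces $\mc Q_K$ are built for the purpose.
They show what can be proved from nonpositive curvature alone, and we do not know whether saturation occurs in the spaces of phylogenetic trees.
\end{remark}

\section*{Declarations}
\paragraph{Use of AI tools.}
This manuscript, including its proofs, was written by an AI system.

\appendix

\section{Construction of the Cone}\label{app:cone}

Lengths in the graph are given in units of $\pi/12$.
An angle of $\pi$ thus has length $12$, and cycles must have length at least $24$.

\subsection{The Graph}

The graph $G$ has three kinds of vertices.
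\begin{itemize}
\item There is a \emph{hub} $v_l$ for each $l\in\N_0$.
\item Each \emph{terminal} $y$ has a depth $r(y)$ and a finite set $A(y)\subset\N_0$.
The \emph{near} terminals $z_{l,i}$, with $l\in\N_0$ and $i\in\N$, have depth $5$ and set $\{l\}$.
The \emph{far} terminals $y_{r,A}$, with $r\in\{7,9,11\}$ and $A\subset\N_0$ finite, have depth $r$ and set $A$.
\item For each terminal $y$ and each $l\in A(y)$, there is a \emph{port} $p_{y,l}$, which we say is \emph{owned} by $y$.
\end{itemize}
The edges are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
name & endpoints & condition & length\\
\midrule
spoke & $v_l$, $p_{y,l}$ & & $4$\\
stem & $y$, $p_{y,l}$ & & $r(y)-4$\\
chord & $y$, $p_{y',l}$ & $l\notin A(y)$, and $y,y'$ not both near & $r(y)+4$\\
bridge & $p_{y,l}$, $p_{y',l'}$ & $y,y'$ both near, and $l\neq l'$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
The hub $v_l$ with its spokes and their ports is called \emph{star} $l$.
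The graph is countable and connected, has no parallel edges, and has finitely many edge lengths.
Every port has exactly one spoke and one stem.
The chords and bridges are there to make the distance from a terminal to a port of another terminal independent of the sets $A(y)$.

\begin{lemma}[Girth]\label{lmm:girth}
Every cycle in $G$ has length at least $24$.
\end{lemma}

\begin{proof}
Stars are trees, so a cycle contains edges other than spokes.
Deleting these edges and the terminals splits the cycle into \emph{passages}.
Each passage is either a single port or a path port--hub--port, and it is entered and left along a stem, chord, or bridge.

Charge $2r(y)$ to each terminal $y$ on the cycle.
Charge to each passage its own length, plus $4$ for each of its two adjacent edges that is a chord or bridge, minus $4$ for each that is a stem.
The charges add up to the length of the cycle.
A single port is charged $0$ if its stem is used and $8$ otherwise.
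A passage through a hub is charged $0$, $8$, or $16$ if it is adjacent to two, one, or no stems.
All charges are nonnegative, and:
\begin{itemize}
\item[($\ast$)] If the cycle contains a chord or bridge at a port whose owner is not on the cycle, then the passage containing this port is charged at least $8$.
\end{itemize}
Near terminals are charged $10$ and far terminals at least $14$.
This settles all cycles with at least three terminals, and those with two terminals of which at least one is far.
Four cases remain.

\emph{Two terminals, both near.}
A near terminal has only one stem, so the cycle contains a chord from it.
This chord ends at a port owned by a far terminal.
By ($\ast$), the length is at least $20+8$.

\emph{One terminal $y$, which is near.}
Again the cycle contains a chord from $y$ to a port $p$ of a far terminal, in a star $l\notin A(y)$.
The port $p$ has no bridges, and its other edges, apart from the spoke, lead to terminals other than $y$.
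So its passage runs through the hub.
That passage is adjacent to no stem, because the only stem of $y$ ends in another star.
The length is at least $10+16$.

\emph{One terminal $y$, which is far.}
If the cycle contains a bridge, the two ends of the bridge lie in different passages, and ($\ast$) gives length at least $14+16$.
Otherwise there is a single passage, and both edges at $y$ end in the same star $l$, at different ports.
This forces $l\notin A(y)$, so both edges are chords, and the length is again at least $14+16$.

\emph{No terminal.}
The passages are joined by bridges, so there are at least two of them, and each is charged $8$ or $16$.
If there are exactly two, they are not both single ports, since there are no parallel edges.
The length is at least $24$.
\end{proof}

Hence the cone $\mc S$ over $G$ is a separable Hadamard space.
A path between distinct hubs contains two spokes and, in addition, a bridge or two edges at a terminal.
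Its length is therefore at least $14$.
So the hubs are unit vectors at mutual distance $2$ in $\mc S$.

\subsection{Distances from Terminals}

Let $\delta(y,w)$ be the minimum of $12$ and the distance from $y$ to $w$ in $G$.
Call a terminal an \emph{owner} of an edge if it is an endpoint of the edge or owns one.
Each edge has at most two owners.

\begin{lemma}[Distances]\label{lmm:dist}
Let $w$ be a point on an edge $e$, and let $y$ be a terminal of depth $r$ that is not an owner of $e$.
\begin{enumerate}[label=(\roman*)]
\item If $e$ is not a spoke, then $\delta(y,w)$ depends on $y$ only through $r$.
\item If $e$ is a spoke of star $l$ and $w$ is at distance $u\in[0,4]$ from $v_l$, then
\[
 \delta(y,w)=\begin{cases}\min\{12,r+u\}&\text{if }l\in A(y),\\\min\{12,r+8-u\}&\text{if }l\notin A(y).\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We list the edge paths without backtracking that start at $y$ and have length below $12$.
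A stem leads to a port of $y$, at length $r-4$.
From there, a spoke leads to a hub $v_l$ with $l\in A(y)$, at length $r$.
A chord from a port of $y$ to a terminal $y'$ gives length $r+r(y')\geq12$.

Every port of another terminal is reached at length $r+4$.
If the port lies in a star $l\in A(y)$, it is reached through the hub.
Otherwise it is reached by a chord or, if its owner and $y$ are both near, by the stem of $y$ and a bridge.
A path of length $r+4\geq9$ can be extended below length $12$ only if $y$ is near and the next edge is the stem of a near terminal.
This gives length $10$, and no further extension is possible.

Consequently, for $y'\neq y$,
\[
 \delta(y,p_{y',l})=\min\{12,r+4\},\qquad\delta(y,y')=\min\{12,r+r(y')\},
\]
and $\delta(y,v_l)$ equals $r$ if $l\in A(y)$ and $12$ otherwise.
A shortest path from $y$ to $w$ enters $e$ through one of its endpoints, so these values determine $\delta(y,w)$.
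Both claims follow.
\end{proof}

\subsection{The Linear Relation}

Put $\phi(u):=\cos(\pi u/12)$ and $\bar\phi(u):=\phi(\min\{12,u\})$.
By Lemma~\ref{lmm:dist}, the effect of $l\in A(y)$ on $\ip yw$ along a spoke of star $l$ is
\[
 \sigma_r(u):=\bar\phi(r+u)-\bar\phi(r+8-u),\qquad0\leq u\leq4.
\]

\begin{lemma}[Cosine identity]\label{lmm:cos}
With $\lambda:=\sin(9\pi/12)/\sin(11\pi/12)=1+\sqrt3$, we have $\sigma_5=\lambda\sigma_7-\lambda\sigma_9+\sigma_{11}$ on $[0,4]$.
\end{lemma}

\begin{proof}
Since $\phi$ is symmetric about $12$ and $\phi(12)=-1$, we have $\bar\phi(12+s)+\bar\phi(12-s)=\phi(12+s)-1$ for $|s|\leq12$.
Let $r\in\{5,7\}$.
Then $\bar\phi(r+u)=\phi(r+u)$ and $\sigma_{16-r}(u)=\bar\phi(16-r+u)+1$.
Taking $s=r-4-u$ gives
\[
 \sigma_r(u)-\sigma_{16-r}(u)=\phi(r+u)-\phi(r+8-u)=2\sin\frac{\pi(r+4)}{12}\,\sin\frac{\pi(4-u)}{12}.
\]
Thus $\sigma_5-\sigma_{11}=\lambda(\sigma_7-\sigma_9)$.
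\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cone}]
Let $\zeta_l$ be uniform on $z_{l,1},\dots,z_{l,M}$.
Let $\rho$ be uniform on the $3\cdot2^{M+1}$ far terminals $y_{r,A}$ with $A\subseteq\{0,\dots,M\}$.
On the same terminals, define
\[
 \Psi_j(\{y_{r,A}\}):=2^{1-M}\lambda_r\bigl(\ind_{\{j\in A\}}-\ind_{\{0\in A\}}\bigr),\qquad(\lambda_7,\lambda_9,\lambda_{11}):=(\lambda,-\lambda,1).
\]

\emph{Proof of (i).}
The measure $\Psi_j$ gives total mass zero to each depth, and $|\Psi_j|\leq12\lambda\rho\leq33\rho$.

\emph{Proof of (ii).}
Let $\xi:=\zeta_0+\Psi_j-\zeta_j$.
It gives total mass zero to each depth.
With $\lambda_5:=-1$, counting subsets shows that
\[
 \xi\bigl(\{y:r(y)=r,\ l\in A(y)\}\bigr)=\lambda_r\bigl(\ind_{\{l=j\}}-\ind_{\{l=0\}}\bigr)
 \qquad\text{for all }r\in\{5,7,9,11\},\ l\in\N_0.
\]
Fix an edge $e$.
For every terminal $y$, let $h_y$ be the function on $e$ that $w\mapsto\ip yw$ would be if the formulas of Lemma~\ref{lmm:dist} applied to $y$.
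If $e$ is not a spoke, $h_y$ depends only on $r(y)$, so $\int h_y\,\dl\xi(y)=0$.
If $e$ is a spoke of star $l$, then
\[
 \int h_y\,\dl\xi(y)=\bigl(\ind_{\{l=j\}}-\ind_{\{l=0\}}\bigr)\sum_r\lambda_r\sigma_r=0
\]
by Lemma~\ref{lmm:cos}.
Hence, for $w\in e$,
\[
 \xi[w]=\sum_{y\text{ owner of }e}\xi(\{y\})\bigl(\ip yw-h_y(w)\bigr).
\]
There are at most two summands, and $|\xi(\{y\})|\leq3/M$.
Both $\ip y\cdot$ and $h_y$ are bounded by $1$ and $1$-Lipschitz with respect to arc length in radians.
So $w\mapsto\xi[w]$ is bounded by $12/M$ and $(12/M)$-Lipschitz on every edge.
It follows that $|\xi[w]-\xi[w']|\leq(12/M)\angle(w,w')$ for all $w,w'\in G$.

For $0\leq s\leq s'$, the distance $d(sw,s'w')$ is at least $s'-s$ and at least $(2/\pi)\,s\,\angle(w,w')$.
By homogeneity,
\[
 \bigl|\xi[sw]-\xi[s'w']\bigr|\leq\frac{12}M\bigl(s'-s+s\,\angle(w,w')\bigr)\leq\frac{12}M\Bigl(1+\frac\pi2\Bigr)d(sw,s'w')\leq\frac{33}M\,d(sw,s'w').
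\]

\emph{Proof of (iii).}
Let $w$ lie on a spoke of star $j$, at distance $u$ from $v_j$.
At most one of the $M\geq2$ terminals $z_{j,i}$ owns this spoke.
That terminal is at distance at least $5-u$ from $w$, and the others are at distance $5+u$.
Therefore
\[
 \zeta_j[w]\leq\tfrac12\bigl(\phi(5-u)+\phi(5+u)\bigr)=\gamma\phi(u)\leq\gamma,
\]
with equality at $w=v_j$.For $q$ near $a\gamma v_j$, this gives $|q|^2-2a\zeta_j[q]\geq|q|^2-2a\gamma|q|\geq-a^2\gamma^2$, with equality at $q=a\gamma v_j$.
Up to a constant, the function is the Fr\'echet objective of the law of $az$ with $z\sim\zeta_j$.
It is thus convex, and its local minimum is global.
\end{proof}

\section{Proofs of the Statistical Results}\label{app:proofs}

\subsection{Upper Bounds}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prp:local}]
Let $\bar\mu$ be the law of the response given $X\in B$, so that $F_{\bar\mu}=\E[F_X\mid X\in B]$.
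If $m(\bar\mu)\neq m(x)$, let $g\in\mc F$ be the function \eqref{eq:smooth} for $p=m(x)$ and $q=m(\bar\mu)$.
Then \eqref{eq:compare} gives $d(m(x),m(\bar\mu))\leq g(x)-\E[g(X)\mid X\in B]$.

Let $k$ be the number of predictors in $B$.
Given $k$, the corresponding responses are independent draws from $\bar\mu$.
By \eqref{eq:iid}, $\E[d(\hat m,m(\bar\mu))^2\mid k]\leq2/k\leq4/(k+1)$ for $k\geq1$, and the last bound also holds for $k=0$.
As $k$ is binomial, $\E[1/(k+1)]\leq1/(n\Pr(X\in B))$.
The triangle inequality in $L^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:manifold}]
Write $m:=m(x)$, $v:=\E[w(X)^2]$, and $b:=\sup_{g\in\mc F}|\E[w(X)g(X)]-g(x)|$.
Let $(X,Y)$ be a generic observation, and let $\Pi$ be the nonexpansive projection onto the unit ball.
Put $q_1:=o$ and
\[
 q_{i+1}:=\Pi\bigl(\exp_{q_i}(s_i\,w(X_i)\log_{q_i}Y_i)\bigr),\qquad s_i:=\frac2{i+1},\qquad\hat m:=q_{n+1}.
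\]
Fix $q$ in the unit ball.
Nonpositive curvature gives $2\ip{\log_qy}{\log_qm}\geq d(y,q)^2-d(y,m)^2+d(q,m)^2$.
With the variance inequality, this yields $\int\ip{\log_qy}{\log_qm}\,\dl\mu_x(y)\geq d(q,m)^2$.
Apply the definition of $b$ to the functions \eqref{eq:smooth}, with $p$ tending to $q$ along the geodesic from $m$.
By dominated convergence,
\[
 \E\bigl[w(X)\ip{\log_qY}{\log_qm}\bigr]\geq d(q,m)^2-b\,d(q,m)\geq\tfrac12d(q,m)^2-\tfrac12b^2.
\]
The lower curvature bound and $d(q,m)\leq2$ imply that, for every tangent vector $u$ at $q$,
\[
 d(\exp_qu,m)^2\leq d(q,m)^2-2\ip u{\log_qm}+C_\kappa\Vert u\Vert^2;
\]
see \cite[Lemma~5]{ZS16}.
Hence $\Delta_i:=\E[d(q_i,m)^2]$ satisfies $\Delta_{i+1}\leq(1-s_i)\Delta_i+s_ib^2+4C_\kappa vs_i^2$.
Multiplying by $i(i+1)$ gives
\[
 i(i+1)\Delta_{i+1}\leq(i-1)i\,\Delta_i+2ib^2+16C_\kappa v.
\]
Summing over $i\leq n$ shows that $\Delta_{n+1}\leq b^2+16C_\kappa v/(n+1)$.
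\end{proof}

\subsection{The General Lower Bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\epsilon$ to be the same for all $k$.
Apply Proposition~\ref{prp:cone} with an integer $M\geq\max\{660,\,2^{n+2},\,2/\epsilon\}$, and put
\[
 \varrho:=\frac1{\sqrt{JN}},\qquad a:=\frac{t\varrho}{200\,\Gamma}.
\]
We use $JN$ of the $\mc S$-coordinates of $\mc Q_K$, arranged in $J$ groups of size $N$.
Let $k(e)$ be the group of coordinate $e$.
In any remaining $\mc S$-coordinates, the response is the apex.
The models are indexed by vectors $(j_e)_e\in\{1,\dots,M\}^{JN}$.

\emph{Step 1 (the models).}
To draw a response from $\mu_x$, toss a fair coin.
\begin{itemize}
\item On heads, select at most one coordinate, choosing $e$ with probability $2a\chi_{k(e)}(x)$.
The selected coordinate $e$ is drawn from $\zeta_{j_e}$, and all others equal the apex.
\item On tails, draw the coordinates independently.
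Coordinate $e$, with $k=k(e)$, equals $\varrho y$ with $y$ distributed according to the subprobability measure
\begin{equation}\label{eq:tails}
 \tfrac12f_k(x)\,\rho+\tau_k(x)\bigl(\zeta_0+\Psi_{j_e}\bigr),\qquad\tau_k:=\frac{2a}\varrho(1-\chi_k),
\end{equation}
and equals the apex with the remaining probability.
\end{itemize}
The selection probabilities sum to at most $2aN\Gamma=t\sqrt{N/J}/100\leq1$, by assumptions (ii) and (iii).
By assumption (ii), $\tau_k\leq f_k/100$, so Proposition~\ref{prp:cone}(i) gives
\begin{equation}\label{eq:dominated}
 \tau_k|\Psi_{j_e}|\leq\tfrac12f_k\,\rho.
\end{equation}
Thus \eqref{eq:tails} is a positive measure.
Its mass is $f_k/2+\tau_k\leq1$ and does not depend on $j_e$.
In both cases the $\mc S$-coordinates have total norm at most $1$.
Finally, give the real coordinate an independent symmetric sign and the modulus that makes $|Y|=1$.

\emph{Step 2 (the objective is smooth).}
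Let $\xi_j:=\zeta_0+\Psi_j-\zeta_j$.
For a coordinate $e$, write $k=k(e)$ and $j=j_e$.
Then, for $q_e\in\mc S$,
\begin{equation}\label{eq:linear}
\begin{split}
 \Lambda_{x,e}(q_e):=\int\ip{y_e}{q_e}\,\dl\mu_x(y)
 &=\Bigl(a\chi_k(x)\zeta_j+a(1-\chi_k(x))(\zeta_0+\Psi_j)+\tfrac\varrho4f_k(x)\rho\Bigr)[q_e]\\
 &=a\,\zeta_j[q_e]+\tfrac\varrho4f_k(x)\,\rho[q_e]+a(1-\chi_k(x))\,\xi_j[q_e].
\end{split}
\end{equation}
The real coordinate is centered, so $F_x(q)=1+|q|^2-2\sum_e\Lambda_{x,e}(q_e)$.
Hence the function \eqref{eq:smooth} has the form
\[
 \text{const}+\sum_{k=1}^J\alpha_kf_k+\sum_{k=1}^J\alpha_k'\chi_k.
\]
By the Cauchy--Schwarz inequality, $\sum_ed(p_e,q_e)\leq d(p,q)/\varrho$.
Since $\rho[\cdot]$ is $1$-Lipschitz and $\xi_j[\cdot]$ is $(33/M)$-Lipschitz,
\[
 \sum_k|\alpha_k|\leq\frac14,\qquad\sum_k|\alpha_k'|\leq\frac{33a}{M\varrho}\leq\frac1M\leq\frac\epsilon2.
\]
By assumption (i), and because $\mc F$ is convex, symmetric, and invariant under adding constants, every model belongs to $\mc M(\mc Q_K,\mc F)$.

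\emph{Step 3 (the regression function).}
The objective is a sum over coordinates, so $m(x)_e$ is the Fr\'echet mean of the law of $Y_e$.
It minimizes $|q_e|^2-2\Lambda_{x,e}(q_e)$.
Compare this law with the law of $az$, $z\sim\zeta_{j_e}$, whose mean is $a\gamma v_{j_e}$ by Proposition~\ref{prp:cone}(iii).
If $e$ lies in a group $k$ with $f_k(x)\leq t/(1000\,\Gamma)$, then \eqref{eq:compare} and \eqref{eq:linear} give
\begin{equation}\label{eq:mean}
 d\bigl(m(x)_e,\,a\gamma v_{j_e}\bigr)\leq\frac\varrho4f_k(x)+\frac{33a}M\leq\frac a{10}.
\end{equation}

\emph{Step 4 (each coordinate is hidden).}
Fix $e$ and all indices other than $j_e$.
Let $\Pr_j$ be the joint law of the predictors, coins, selections, responses, and any randomization of the estimator when $j_e=j$.
Let $\Pr_*$ be the law obtained by replacing $\zeta_{j_e}$ with $\zeta_0$ and $\Psi_{j_e}$ with $0$ in coordinate $e$.
Let $E$ be the event that $e$ is not selected in any of the $n$ observations.
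By assumption (iii),
\[
 \Pr_j(E^{\mathsf c})\leq a\sum_{i=1}^n\E[\chi_{k(e)}(X_i)]\leq\frac1{200}.
\]
On $E$, the two laws differ only in the draws from \eqref{eq:tails} in coordinate $e$.
By \eqref{eq:dominated}, each such draw has likelihood ratio at most $2$.
So $\Pr_j(E\cap H)\leq2^n\Pr_*(H)$ for every event $H$.

The events $H_j:=\{d(\hat m_e,a\gamma v_j)<a\gamma\}$ are disjoint, because the points $a\gamma v_j$ are at mutual distance $2a\gamma$.
Therefore
\[
 \frac1M\sum_{j=1}^M\Pr_j(H_j)\leq\frac1{200}+\frac{2^n}M\leq\frac12.
\]

\emph{Step 5 (conclusion).}
Choose $k$ with $f_k(x)\leq t/(1000\,\Gamma)$, and draw all indices uniformly at random.
By Step~4, \eqref{eq:mean}, and $\gamma>1/4$, each coordinate $e$ in group $k$ satisfies $d(\hat m_e,m(x)_e)\geq3a/20$ with probability at least $1/2$.
The fraction of the $N$ coordinates of this group with that property has expectation at least $1/2$.
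It is therefore at least $1/4$ with probability at least $1/3$.
On this event,
\[
 d(\hat m,m(x))^2\geq\frac N4\Bigl(\frac{3a}{20}\Bigr)^2=\frac9{1600\cdot200^2}\cdot\frac{t^2}{\Gamma^2J}\geq10^{-7}\frac{t^2}{\Gamma^2J}.\qedhere
\]
\end{proof}

\subsection{Minimax Rates}\label{app:rates}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
\emph{Upper bound.}
Let $t:=n^{-1/(2+\nu)}$ and
\[
 B:=\{z\in[0,1]^D:|z_k-x_k|\leq t^{1/b_k}\text{ for all }k\}.
\]
The risk is bounded by $4$, so we may take $n$ large enough that $B$ is symmetric about $x$ in every coordinate with $0<x_k<1$.
Let $g\in\Sigma(\beta,L)$ and $z\in B$.
If $\beta\leq1$, then $|g(z)-g(x)|\leq Ct$.
If $\beta>1$, expand $g$ to first order at $x$.
The remainder is at most $C|z-x|^{\min\{\beta,2\}}\leq Ct$.
The linear terms average to zero over $B$ in the symmetric coordinates, and they are at most $Lt$ in the others.
As $\Pr(X\in B)\geq t^\nu$, Proposition~\ref{prp:local} bounds the risk by $C(t^2+1/(nt^\nu))=2Ct^2$.

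\emph{Lower bound.}
Let
\begin{equation}\label{eq:f}
 f(z):=\theta\sum_{k=1}^D|z_k-x_k|^{b_k},\qquad\chi:=e^{-f/t}.
\end{equation}
Each summand of $f$ is affine on the cube, quadratic, or equal to $|z_k-x_k|^\beta$ with $\beta\leq2$.
In all cases it belongs to $\Sigma(\beta,C)$.
Choose $\theta\in(0,1]$, depending only on $\beta,L,D$, so that $f\in\Sigma(\beta,L)$ and $f\leq1$.
By the chain rule, a positive multiple of $\chi$ belongs to $\Sigma(\beta,L)$.
Moreover, $1-\chi\leq f/t$ and
\[
 \E[\chi(X)]\leq\prod_{k=1}^D\int_\R e^{-\theta|u|^{b_k}/t}\,\dl u\leq C_1t^\nu
\]
for a constant $C_1\geq1$.
So \eqref{eq:count} holds for $t:=(2C_1n)^{-1/(2+\nu)}$.
Since $f(x)=0$, Theorem~\ref{thm:lower} with $J=\Gamma=1$ gives a finite set of models on which every estimator satisfies
\begin{equation}\label{eq:holderlower}
 \Pr\Bigl(d(\hat m,m(x))^2\geq c_1n^{-\frac2{2+\nu}}\Bigr)\geq\frac13
\end{equation}
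on average, with $c_1>0$ independent of $n$.
This implies the bound on the risk.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
We superpose least favorable models, as is usual for individual lower bounds \cite[Chapter~3]{GKKW02}.
Choose $n_1<n_2<\dots$ with $\epsilon_{n_i}\leq c_14^{-i}$.
For each $i$, take the finite set of models from \eqref{eq:holderlower} for sample size $n_i$.
It uses finitely many $\mc S$-coordinates, and we place these in a block of $\mc Q_\infty$ disjoint from the blocks of the other $i$.
Draw $\mu^{(i)}$ uniformly from the $i$-th set, independently over $i$, and put $\mu_z:=\sum_{i\geq1}2^{-i}\mu_z^{(i)}$.

For fixed $p,q$, the function \eqref{eq:smooth} of this model is a countable convex combination of uniformly bounded members of $\Sigma(\beta,L)$.
It therefore belongs to $\Sigma(\beta,L)$.
By homogeneity of the cone, block $i$ of $m(x)$ equals $2^{-i}$ times the corresponding block of $m(\mu_x^{(i)})$.
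All other coordinates of $m(\mu_x^{(i)})$ are those of $o$.

Given the other components, a sample of size $n_i$ from $(\mu_z)$ can be simulated from a sample of size $n_i$ from $\mu^{(i)}$.
Block $i$ of $\hat m_{n_i}$, scaled by $2^i$, is thus a randomized estimator for the $i$-th problem.
By \eqref{eq:holderlower}, the probability that $d(\hat m_{n_i},m(x))^2\geq\epsilon_{n_i}n_i^{-2/(2+\nu)}$ is at least $1/3$ on average over the model.
By the reverse Fatou lemma, the upper limit of these probabilities is at least $1/3$ for some model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrated}]
For $I\in\N$, divide $[0,1]^D$ into $J:=I^D$ cubes of side $1/I$ with centers $z^1,\dots,z^J$.
Put
\[
 t:=I^{-2},\qquad N:=I^{D+4},\qquad f_k(z):=\theta|z-z^k|^2,\qquad\chi_k:=e^{-f_k/t},
\]
where $\theta\in(0,1]$ depends only on $\beta,L,D$ and ensures that $f_k\in\Sigma(\beta,L)$ and $f_k\leq1$.
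Conditions (i) and (ii) of Theorem~\ref{thm:lower} hold with
\[
 \Gamma:=\Bigl(\sup_{u\in\R}\sum_{i\in\mathbb Z}e^{-\theta(u-i)^2}\Bigr)^D.
\]
We have $N=J/t^2$, $\sqrt{JN}/t=I^{D+4}$, and $\E[\chi_k(X)]\leq(\pi/\theta)^{D/2}I^{-D}$.
So (iii) holds for the smallest $I$ with $I^{2D+4}\geq(\pi/\theta)^{D/2}n$.

The bound \eqref{eq:lower} then applies to every $x$ within distance $(1000\,\Gamma)^{-1/2}/I$ of a center.
These points form a set whose volume is a positive constant.
By Fubini's theorem, the integrated risk, averaged over the models, is at least $c\,t^2/J=c\,I^{-D-4}\geq c\,n^{-(4+D)/(4+2D)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structured}]
If $\chi$ is measurable with values in $[0,1]$, then $\eta\chi$ belongs to $\mc L_\eta$ and to $\mc A_\eta$.
The second requirement in Theorem~\ref{thm:lower}(i) is thus automatic.
We always take $J=\Gamma=1$.

\emph{(i).}
Let $f(z):=D^{-1}\sum_k|z_k-x_k|$, where the sum runs over the $s$ coordinates with $x_k\in\{0,1\}$.
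This function is affine on the cube and belongs to $\mc L_\eta$.
For $\chi:=\max\{0,1-f/t\}$, we have $\E[\chi(X)]\leq(Dt)^s$.
So \eqref{eq:count} holds for $t:=(2D^sn)^{-1/(2+s)}$, which gives the lower bound.

For the upper bound, put $t:=n^{-1/(2+s)}$.
Let $B$ be the box that has width $t$ next to $x$ in these $s$ coordinates and is as large as possible, but symmetric about $x$, in the others.
In Proposition~\ref{prp:local}, the bias is at most $\sqrt D\,t+2\eta\leq Ct$, and $\Pr(X\in B)\geq ct^s$.

\emph{(ii).}
The function $f$ in \eqref{eq:f} is additive, and for small $\theta$ it belongs to $\mc A_\eta$.
The lower bound of Theorem~\ref{thm:holder} therefore carries over.
Every member of $\mc A_\eta$ is within $\eta$ of a member of $\Sigma(\beta,DL)$.
So the upper bound carries over as well, with an additional bias of at most $2\eta\leq2/n$.

\emph{(iii).}
Take $f(z):=z_1$, $t:=1/2$, $\chi:=\max\{0,1-2z_1\}$, and $N:=1$.
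Then $f(x)=0$ and $\chi(X_i)=0$ almost surely.
Theorem~\ref{thm:lower} applies with $K=1$ and gives a lower bound that does not depend on $n$.
\end{proof}

\end{document}
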